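\documentclass{amsart}
\title{Simulating Computation by Schur Positive Plethystic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\CeP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ba}{\boldsymbol{\alpha}}

\begin{document}

\begin{abstract}
We construct a finite list of polynomial functors in several variables such that every nonnegative $\GapP$ function occurs among the coefficients of a Schur positive integer combination of the characters of their symmetric algebras. Hence a Schur positive plethystic series need not have a combinatorial rule, unless the polynomial hierarchy collapses. We also show that no algorithm decides whether one symmetric algebra is contained in another, or, for fixed large $n$, whether a linear inequality holds among the restriction coefficients from $GL_n(\mathbb{C})$ to $S_n$.
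\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $\mathbb{S}^\lambda$ be the Schur functor of a partition $\lambda$, with character $s_\lambda$, and let $S^\mu$ be the Specht module of a partition $\mu$ of $n$. Permutation matrices make $\mathbb{S}^\lambda(\mathbb{C}^n)$ an $S_n$-module, and the \emph{restriction coefficient} $a^\lambda_\mu$ is the multiplicity of $S^\mu$ in it. The restriction problem asks for a positive combinatorial rule for these numbers. We use the notation of \cite{macdonald}, write square brackets for plethysm, and identify a polynomial functor $F$ with its character. The symmetric algebra $\Sym(F)$ then has character $\Omega[F]=\sum_{k\geq 0}h_k[F]$, and Littlewood's formula \cite{lw} reads
\[
\Omega\bigl[Y\,\Omega[X]\bigr]=\sum_{\lambda,\mu}a^\lambda_\mu\, s_\lambda[X]\,s_\mu[Y].
\]
The plethysm and Kronecker problems (Problems 9 and 10 of \cite{stanley}) ask in the same way for the Schur coefficients of $\Omega[h_m[X]]$ and of $\Omega[XYZ]$.

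\medskip\noindent
Assaf and Speyer \cite{AS} inverted the stable restriction coefficients. Up to signs and a Pieri rule, the answer is given by $\Omega[Y L[X]]$, where $L$ is the character of the free Lie algebra. Ryba \cite{ryba} lifted their alternating sum to a resolution. This illustrates a common hope: when a signed plethystic expression is Schur positive, the cancellation should be explained by an exact complex, and eventually by a combinatorial rule. We ask whether this can be true in general.

\medskip\noindent
Let $\Par$ be the set of partitions. We identify a function $\Psi\colon\Par^r\to\mathbb{Z}$ with the series
\[
\sum \Psi(\lambda^1,\ldots,\lambda^r)\,s_{\lambda^1}[X_1]\cdots s_{\lambda^r}[X_r]
\]
in $r$ infinite alphabets, so Schur positivity means $\Psi\geq 0$. Call $F$ \emph{admissible} if it is a finite sum of products $s_{\lambda^1}[X_1]\cdots s_{\lambda^r}[X_r]$ of positive degree. Call $\Psi$ \emph{plethystic} if it is an integer combination of finitely many $\Omega[F]$ with $F$ admissible. Following \cite{pak}, we say that $\Psi$ has a \emph{combinatorial rule} if it lies in $\SP$ when partitions are written in unary. That is, it counts objects of polynomial size which can be recognised in polynomial time. The class $\GapP$ consists of the differences of two $\SP$ functions.

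\medskip\noindent
The recent evidence has been favourable. There are rules for Kronecker coefficients with one hook \cite{blasiak} or one two-row shape \cite{LP}, for almost all Kronecker coefficients and all row sums of the character table of $S_n$ \cite{PS}, and for $a^\lambda_\mu$ when $\lambda$ has at most three columns \cite{lee}. All plethysm coefficients lie in the quantum counting class $\#\mathsf{BQP}$ \cite{CHPPW}. The hardness theorems of \cite{IMW} and \cite{FI} are compatible with the existence of rules. Rules have been excluded, assuming that the polynomial hierarchy does not collapse, for other quantities, such as squares of character values \cite{IPP} and the defect of the generalised Stanley inequality for posets \cite{CP}.

\medskip\noindent
Our main result, Theorem \ref{main}, determines what the coefficients of Schur positive plethystic series can compute: exactly the nonnegative $\GapP$ functions. One fixed list $\Omega[F_1],\ldots,\Omega[F_s]$, with all $F_i$ of degree at most six, suffices for all of them. So every Schur positive plethystic series has a rule if and only if every nonnegative $\GapP$ function is in $\SP$, and this would collapse the polynomial hierarchy. We then turn to a single alphabet. Theorem \ref{containment} shows that no algorithm decides whether $\Sym(F)$ is isomorphic to a subfunctor of $\Sym(G)$. Proposition \ref{noresolution} gives a Schur positive series with no finite free resolution. Theorem \ref{restriction} shows that linear inequalities among translated restriction coefficients are undecidable, for every fixed large $n$ and every fixed $\mu$.

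\medskip\noindent
We do not solve the restriction problem. Our series are built for the purpose, and the results leave open whether $a^\lambda_\mu$ is in $\SP$. They show that, barring a collapse, such a rule cannot come from a general principle about Schur positive plethystic series.

\medskip\noindent
Several ideas are borrowed. Squaring a $\GapP$ function to exclude a rule is from \cite{IP} and \cite{IPP}. Proposition \ref{counting} combines the minimal weight argument of discrete tomography \cite{BDG, IMW, FI} with the reduction to 4-\textsc{Partition} in \cite{GJ}. Section \ref{sec3} is modelled on Diophantine definability \cite{mat}; linear equations over $\mathbb{N}[q]$ were used to encode computation in \cite{narendran}. Reducing Hilbert's tenth problem to the positivity of rational series is classical \cite{SS}, and the closest analogue of our undecidability results is the theorem of Hatami and Norin on graph densities \cite{HN}, which also uses penalty terms. What has to be done here is to control \emph{every} coefficient of a fixed series in infinitely many variables, including those that encode no input.

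\section{The Construction}
\noindent
We begin with three identities from Chapter I, Sections 4 and 5 of \cite{macdonald}:
\begin{equation}\label{cauchy}
\begin{gathered}
\Omega[XA]=\sum_\lambda s_\lambda[X]s_\lambda[A],\qquad
\Omega\bigl[A+e_2[A]\bigr]=\sum_\lambda s_\lambda[A],\\
\Omega[XY+XW]=\sum_{\lambda,\mu}s_\lambda[X]s_\mu[Y]s_{\lambda/\mu}[W].
\end{gathered}
\end{equation}
In particular the constant function $1$ on $\Par$ is $\Omega[X+e_2[X]]$, and the function $\delta(\lambda,\mu)$ is $\Omega[XY]$. Since $\Omega[F]\Omega[G]=\Omega[F+G]$, a pointwise product of plethystic functions in \emph{disjoint} sets of variables is plethystic. Our first aim is to allow shared variables.

\medskip\noindent
For symmetric functions $f_1,\ldots,f_k$ put
\[
\langle f_1,\ldots,f_k\rangle=\sum_\rho z_\rho^{-1}\langle f_1,p_\rho\rangle\cdots\langle f_k,p_\rho\rangle .
\]
For $k=2$ this is the Hall inner product. If the $f_i$ are the Frobenius characteristics of $S_n$-modules, it is the dimension of the invariants in their tensor product. By a \emph{bracket} we mean such an expression with $k\in\{2,3,4\}$, in which each $f_i$ is a nonempty product of factors $s_\lambda$ or $s_{\lambda/\mu}$ whose indices are variables ranging over $\Par$. A variable may occur many times. Brackets take values in $\mathbb{N}=\{0,1,2,\ldots\}$. A \emph{bracket polynomial} is a polynomial in brackets with integer coefficients.

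\begin{proposition}\label{linearise}
Let $B_1,\ldots,B_t$ be brackets, not necessarily distinct, in $a$ variables. There are admissible $F_1,\ldots,F_s$ of degree at most six in some number $r$ of alphabets, and a map $\iota\colon\Par^a\to\Par^r$ which merely repeats coordinates, with the following property. Given
\[
P=\sum_{J\subseteq\{1,\ldots,t\}}c_J\prod_{j\in J}B_j,\qquad c_J\in\mathbb{Z},
\]
one can compute an integer combination $\Psi$ of the $\Omega[F_i]$ such that $\Psi\circ\iota=P$, and $\Psi\geq0$ outside the image of $\iota$.
\end{proposition}

\begin{proof}
Take one alphabet for each variable $\lambda_v$. For each occurrence $o$ of a variable in one of the brackets, take a further alphabet $X_o$, with its own variable $\lambda_o$. Say that $o$ is an occurrence of $\lambda_{v(o)}$ in $B_{j(o)}$. The map $\iota$ sets $\lambda_o=\lambda_{v(o)}$ for all $o$. Let $\widetilde B_j$ be obtained from $B_j$ by writing $\lambda_o$ at each occurrence $o$.

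Suppose $B_j=\langle f_1,\ldots,f_k\rangle$, and let $Z_i$ be the sum of the alphabets of the outer shapes of the factors of $f_i$. We have $\langle\Omega[ZW],p_\rho[W]\rangle=p_\rho[Z]$ and $\Omega=\sum_\rho p_\rho/z_\rho$. So \eqref{cauchy} gives
\[
\widetilde B_j=\Omega\Bigl[Z_1\cdots Z_k+\sum X_oX_{o'}\Bigr],
\]
where the sum runs over the skew factors $s_{\lambda_o/\lambda_{o'}}$ of $\widetilde B_j$.

Fix an occurrence $o$ in $B_j$. The argument of $\Omega$ has the form $X_oA+A'$, where $A$ and $A'$ are admissible (possibly $A'=0$), neither involves $X_o$, and $A$ has degree at most three. Let $\widetilde B^{\,o}$ be the sum of $\widetilde B_j$ over all values of $\lambda_o$. By the first two identities in \eqref{cauchy},
\[
\widetilde B^{\,o}=\Omega\bigl[A+e_2[A]+A'\bigr].
\]
This function does not depend on $\lambda_o$, and $\widetilde B^{\,o}\geq\widetilde B_j$ pointwise. With $C=\max_J|c_J|$, define
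\[
\Psi=\sum_Jc_J\prod_{j\in J}\widetilde B_j
+C\sum_o\bigl(1-\delta(\lambda_o,\lambda_{v(o)})\bigr)\bigl(1+\widetilde B^{\,o}\bigr)\prod_{j\neq j(o)}\bigl(1+\widetilde B_j\bigr),
\]
all products being pointwise. After expansion, each term is a product of functions in disjoint sets of variables, including the constant function $1$ in each unused variable. So each term is an integer multiple of some $\Omega[F]$ with $\deg F\leq 6$, and the list of these $F$ is independent of the $c_J$.

On the image of $\iota$, the second sum vanishes and the first equals $P$. Elsewhere some $\lambda_o$ differs from $\lambda_{v(o)}$. The second part of $\Psi$ is then at least $C\prod_j(1+\widetilde B_j)$, which bounds the absolute value of the first.
\end{proof}

\noindent
Next we show that one bracket can count the solutions of any circuit. For $\ba=(\alpha^1,\ldots,\alpha^8)\in\Par^8$ let
\[
N(\ba)=\langle s_{\alpha^1/\alpha^2},\,s_{\alpha^3/\alpha^4},\,s_{\alpha^5/\alpha^6},\,s_{\alpha^7/\alpha^8}\rangle ,
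\]
and write $\#C$ for the number of satisfying inputs of a Boolean circuit $C$.

\begin{proposition}\label{counting}
Given $C$, one can compute in polynomial time a tuple $\ba$ with $N(\ba)=\#C$.
\end{proposition}

\begin{proof}
We may assume that all gates are NAND gates. For variables in $\{0,1\}$, the equation $u+v+w+w+z=3$ has exactly one solution $z$ if $w=\mathrm{NAND}(u,v)$, and none otherwise. Take one such equation for each gate, the equation $w=1$ for the output, and an equation $u+z=1$ for each input $u$, with a new $z$ every time. This system has $\#C$ solutions.

Let $O$ be the set of occurrences of variables in the system. Introduce variables $y_o,\bar y_o\in\{0,1\}$ for $o\in O$, and impose three families of equations:
\begin{enumerate}
\item $y_o+\bar y_o=1$;
\item $y_o+\bar y_{o^+}=1$, where $o^+$ is the cyclically next occurrence of the same variable;
\item $\sum_{o\in S}y_o=b$ and $\sum_{o\in S}\bar y_o=|S|-b$, for each old equation with set of occurrences $S$ and right side $b$.
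\end{enumerate}
The number of solutions is unchanged. Let $T$ be the set of new variables. The $j$-th family partitions $T$ into blocks; call this set partition $\pi_j$, and let $E_j(t)$ be its block containing $t$. Each block $E$ has a right side $b(E)$ with $0\leq b(E)\leq|E|$, and $\sum_{E\in\pi_j}b(E)=|O|$ for each $j$.

Consider the box $I_0\times I_1\times I_2\times I_3$, where $I_0=T$ and $I_j=\pi_j\times\{0,1\}$. Label the blocks of each $\pi_j$ by distinct integers $\nu(E)$. Give the indices weights in $\mathbb{Z}^4$, ordered lexicographically:
\[
\mathrm{wt}(t)=-\sum_{j=1}^3\nu(E_j(t))\,\mathbf e_j,\qquad
\mathrm{wt}(E,\epsilon)=\nu(E)\,\mathbf e_j+\epsilon\,\gamma_j\,\mathbf e_4\quad(E\in\pi_j),
\]
with $(\gamma_1,\gamma_2,\gamma_3)=(1,1,-2)$. The weight of a cell is the sum of the weights of its four indices. The cells of weight zero are exactly
\[
\bigl(t,(E_1(t),\epsilon),(E_2(t),\epsilon),(E_3(t),\epsilon)\bigr),\qquad t\in T,\ \epsilon\in\{0,1\}.
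\]
The \emph{marginals} of a set of cells record how many of its cells use each index. Put $g(t)=1$, $g(E,1)=b(E)$ and $g(E,0)=|E|-b(E)$. A set of cells of weight zero with marginals $g$ assigns one value $\epsilon$ to each $t$, and the assignments so obtained are precisely the solutions. Note also that $\sum_i g(i)\,\mathrm{wt}(i)=0$, the sum being over all indices.

Let $S_-$ be the set of all cells of negative weight, and let $(g_0,g_1,g_2,g_3)$ be the sum of $g$ and the marginals of $S_-$. The total weight of a set is determined by its marginals. So a set with marginals $(g_0,g_1,g_2,g_3)$ has the same total weight as $S_-$, which is the least possible. It therefore consists of $S_-$ and cells of weight zero. Thus there are exactly $\#C$ such sets.

Finally, expanding $\sum_k e_k[X_0X_1X_2X_3]$ in monomials shows that the number of sets with these marginals is $\langle h_{g_0},h_{g_1},h_{g_2},e_{g_3}\rangle$. The four arguments are the skew Schur functions of three horizontal strips and a vertical strip, all of polynomial size.
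\end{proof}

\section{Realising the Nonnegative $\GapP$ Functions}\label{sec3}
\noindent
The difference $N(\ba^+)-N(\ba^-)$ takes negative values on tuples which have nothing to do with the function to be realised. We need a bracket polynomial that detects these tuples.

\medskip\noindent
Call a relation $S\subseteq\Par^a$ \emph{definable} if there is a bracket polynomial $Q(\bl,\boldsymbol\mu)$ such that $Q(\bl,\boldsymbol\mu)=0$ implies $\bl\in S$, and such that from any $\bl\in S$ one can compute in polynomial time a $\boldsymbol\mu$ with $Q(\bl,\boldsymbol\mu)=0$. Sums of squares show that conjunctions of definable relations are definable. We may also use auxiliary variables, provided suitable values can be found in polynomial time. An identity $f=g$ between products of skew Schur functions is defined by $\langle f-g,f-g\rangle=0$, and $f=0$ is defined by $\langle f,f\rangle=0$.

\medskip\noindent
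We identify a number $m\in\mathbb{N}$ with the partition $(m)$. We also put $[\lambda]=\sum_{i\leq l(\lambda)}q^{\lambda_i}$, which identifies $\Par$ with $q\mathbb{N}[q]$.

\begin{lemma}\label{definable}
The following relations are definable.
\begin{enumerate}
\item ``$\lambda$ is a number'', and any integer polynomial equation in numbers and brackets.
\item $s_{\kappa/\nu}=h_\lambda$; \ $n=|\lambda|$; \ $n=l(\lambda)$.
\item $[\lambda]=[\mu]+[\nu]$; \ and $[\lambda]=q^m[\mu]$, for a variable number $m\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equation $\langle s_\lambda,s_\lambda,s_\lambda,s_\lambda\rangle=1$ says that $S^\lambda\otimes S^\lambda$ is irreducible. As it contains the trivial module, it is then trivial. The further equation $\langle s_\lambda,s_\lambda,s_\lambda\rangle=1$ says that $S^\lambda$ is trivial. The value of a number is a bracket polynomial, since $\langle s_{(m)}^2,s_{(m)}^2\rangle=m+1$.

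(2) Introduce partitions $\eta,\theta,\pi$ and a number $n$, and impose
\[
s_{\pi/(2)}=0,\qquad \langle s_{\kappa/\nu},s_{(n)}\rangle=\langle s_{\eta/\theta},s_\pi\rangle=1 .
\]
Then $\pi$ is a column. By the Pieri rules, $s_{\kappa/\nu}=h_\alpha$ and $s_{\eta/\theta}=e_\beta$ for some partitions $\alpha,\beta$ with $|\alpha|=n$. Impose also
\[
\langle s_{\kappa/\nu},s_\lambda\rangle=\langle s_{\eta/\theta},s_\lambda\rangle=\langle s_{\kappa/\nu},s_{\eta/\theta}\rangle=1 .
\]
The first two brackets give $\alpha\leq\lambda\leq\beta'$ in dominance order. So both $s_\alpha$ and $s_\lambda$ are common constituents of $h_\alpha$ and $e_\beta$, and the third bracket forces $\alpha=\lambda$. Conversely, if $s_{\kappa/\nu}=h_\lambda$, all the equations hold for a vertical strip with $\beta=\lambda'$. This defines the first two relations, so we may now use $h_\lambda$ as a factor in brackets and $|\lambda|$ as a number. The third relation follows from $\langle h_\lambda h_1,h_{|\lambda|}h_1\rangle=l(\lambda)+1$.

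(3) The first relation is $h_\lambda=h_\mu h_\nu$. For the second, introduce a partition $R$ and impose
\[
l(\lambda)=l(\mu)=l(R),\qquad |R|=m\,l(R),\qquad s_{R/(m+1)}=0,\qquad s_{\lambda/R}=s_\mu .
\]
The first three conditions make $R$ the rectangle with $l(\lambda)$ rows of length $m$. The last then says that $\lambda$ is obtained by adding $m$ to each part of $\mu$.

In every case the auxiliary partitions are explicit and have polynomial size.
\end{proof}

\noindent
Let $U$ be a deterministic Turing machine whose inputs are words $1^e0x$, with $e\in\mathbb{N}$ and $x\in\{0,1\}^*$. Suppose that whenever $U$ halts, it outputs a tuple of partitions of some fixed length, written in unary.

\begin{proposition}\label{simulate}
There is a bracket polynomial $Q(\varepsilon,\ba,\boldsymbol\mu)\geq0$ with the following properties.
\begin{enumerate}
\item If $Q(\varepsilon,\ba,\boldsymbol\mu)=0$, then $\varepsilon$ is a number $e$, and $U$ outputs $\ba$ on $1^e0x$ for some $x$.
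\item If $U$ outputs $\ba$ on $1^e0x$ after $\tau$ steps, a zero $(e,\ba,\boldsymbol\mu)$ of $Q$ can be computed in time polynomial in $e+|x|+\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{definable}, we may impose equations between sums of terms $[\lambda]$ and $q^m[\lambda]$. Slack variables give coefficientwise inequalities as well. For numbers $1\leq u\leq v+1$, the polynomial $I(u,v)=q^u+\cdots+q^v$ is the unique solution of $I+q^{v+1}=q^u+qI$, so it too may be used.

A partition $\alpha$ is determined by the sets $\kappa=\{\alpha_i+\alpha_{i+1}+\cdots: 1\leq i\leq l(\alpha)\}$ and $\nu=\kappa\setminus\{|\alpha|\}$. Viewing these as partitions with distinct parts, we have the definable relation $s_{\kappa/\nu}=h_\alpha$. So, at polynomial cost, we may assume that $U$ has one tape and outputs finite sets $K_j$ of positive integers, by leaving a mark of type $j$ at the positions in $K_j$.

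Write a configuration on $m-1$ cells as a word of length $m$ over a finite alphabet $\Gamma$. It begins with a separator $\$$, and the letter under the head also records the state. Concatenate $\tau+1$ successive configurations, with $\tau\geq1$, into a word $w_1\cdots w_M$, where $M=(\tau+1)m$. There is a local rule $\Delta_U\colon\Gamma^3\to\Gamma$ with
\begin{equation}\label{rule}
w_i=\Delta_U(w_{i-m-1},w_{i-m},w_{i-m+1})\qquad(m+2\leq i\leq M).
\end{equation}
We choose it so that separators persist, a head moving onto a separator is lost, and halting configurations repeat.

Introduce numbers $e,k,m,\tau$ with $\tau\geq1$ and $m\geq e+k+3$, and variables $W_a\in q\mathbb{N}[q]$ for $a\in\Gamma$. The equation $\sum_aW_a=I(1,M)$ says that $W_a=\sum_{w_i=a}q^i$ for some word $w$ of length $M$. For such a word, \eqref{rule} is equivalent to the finitely many inequalities
\[
q^{m+1}W_a+q^mW_b+q^{m-1}W_c\ \leq\ W_{\Delta_U(a,b,c)}+2I(1,M)+3I(M+1,M+m+1).
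\]
Indeed, the coefficient of $q^i$ on the left is $3$ exactly when the three letters in \eqref{rule} exist and equal $a,b,c$.

Next we require $w_1\cdots w_{m+1}$ to consist of a separator, a cell carrying the initial state, $1^e0$, some $k$ binary digits, blanks, and a separator. This is a finite list of inequalities, such as $I(e+4,e+k+3)\leq W_0+W_1$. We require that a halting state occur, by $q^p\leq\sum_{a\text{ halting}}W_a$ for some number $p\geq1$. Then the head was never lost, and the last $m$ letters form the final configuration of $U$ on an input $1^e0x$. If $\Gamma_j$ is the set of letters with a mark of type $j$, the output is defined by
\[
\sum_{a\in\Gamma_j}W_a=L_j+q^{\tau m}[K_j],\qquad L_j\leq I(1,\tau m).
\]

Let $Q$ be the sum of the squares of the polynomials defining these conditions. We have proved (1). Given a halting computation, $m$ and $M$ may be taken polynomial in $e+|x|+\tau$. All the partitions above are then computable in polynomial time, and Lemma \ref{definable} supplies the remaining ones. This proves (2).
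\end{proof}

\noindent
By the Cook--Levin construction, a function $\phi\colon\{0,1\}^*\to\mathbb{Z}$ is in $\GapP$ exactly when some polynomial time machine turns $x$ into two circuits with $\phi(x)=\#C_x^+-\#C_x^-$. We call this machine a \emph{program} for $\phi$.

\begin{theorem}\label{main}
There are admissible $F_1,\ldots,F_s$ of degree at most six, in some number $r$ of alphabets, with the following property. For every $\phi\in\GapP$ there are integers $c_1,\ldots,c_s$, computable from a program for $\phi$, and a polynomial time computable map $\bl\colon\{0,1\}^*\to\Par^r$, such that the series
\[
\Psi=c_1\Omega[F_1]+\cdots+c_s\Omega[F_s]
\]
satisfies $\Psi(\bl(x))=\phi(x)$ for all $x$, and every negative coefficient of $\Psi$ is a value of $\phi$. In particular, $\Psi$ is Schur positive if and only if $\phi$ is nonnegative.
\end{theorem}

\begin{proof}
On input $1^e0x$, let $U$ simulate the $e$-th Turing machine on $x$, with polynomial overhead. If the result is a pair of circuits $C^\pm$, then $U$ outputs tuples $\ba^\pm$ with $N(\ba^\pm)=\#C^\pm$, using Proposition \ref{counting}. Otherwise $U$ does not halt. Let $Q$ be given by Proposition \ref{simulate}, and for $e\in\mathbb{N}$ put
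\[
Q_e=Q+\bigl(\langle s_\varepsilon^2,s_\varepsilon^2\rangle-e-1\bigr)^2,\qquad
P_e=N(\ba^+)-N(\ba^-)+N(\ba^-)\,Q_e .
\]
The monomials in brackets which appear in $P_e$ belong to a finite set independent of $e$. So Proposition \ref{linearise} provides a single list $F_1,\ldots,F_s$ and, for every $e$, a computable combination $\Psi_e$ of the $\Omega[F_i]$. It satisfies $\Psi_e\circ\iota=P_e$ and is nonnegative outside the image of $\iota$.

Now let $e$ be the index of a program for $\phi$. Where $Q_e\neq0$ we have $Q_e\geq1$, so $P_e\geq N(\ba^+)\geq0$. Where $Q_e=0$, the tuples $\ba^\pm$ are the output of $U$ on some $1^e0x$, so $P_e=\phi(x)$. Conversely, from $x$ we can compute in polynomial time a zero of $Q_e$ describing the run of $U$ on $1^e0x$. Let $\bl(x)$ be its image under $\iota$, and take $\Psi=\Psi_e$.
\end{proof}

\noindent
Recall that $\CeP$ is the class of zero sets of $\GapP$ functions.

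\begin{corollary}\label{norule}
Every Schur positive plethystic series has a combinatorial rule if and only if every nonnegative $\GapP$ function is in $\SP$. Moreover, there is a Schur positive plethystic series for which the vanishing of a coefficient is $\CeP$-complete. If this series has a combinatorial rule, the polynomial hierarchy collapses to its second level.
\end{corollary}

\begin{proof}
For fixed admissible $F$, a monomial coefficient of $\Omega[F]$ counts multisets drawn from a list of polynomial length, so it is in $\SP$. Multiplying by a Vandermonde determinant in each alphabet shows that the Schur coefficients are in $\GapP$. Together with Theorem \ref{main}, this proves the equivalence.

For the second statement, apply the theorem to $\phi(C^+,C^-)=(\#C^+-\#C^-)^2$. A rule for the resulting series gives $\CeP\subseteq\mathsf{coNP}$. Theorems of Toda \cite{toda} and Tor\'an \cite{toran} give $\mathsf{PH}\subseteq\mathsf{P}^{\mathsf{PP}}\subseteq\mathsf{NP}^{\CeP}$, and therefore $\mathsf{PH}=\mathsf{NP}^{\mathsf{NP}}$.
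\end{proof}

\noindent
In terms of representations, one finite direct sum of symmetric algebras embeds in another, and the multiplicities of the quotient have no combinatorial rule unless the hierarchy collapses.

\begin{corollary}
For the fixed $F_1,\ldots,F_s$ of Theorem \ref{main}, no algorithm decides for which $(c_1,\ldots,c_s)\in\mathbb{Z}^s$ the series $\sum_ic_i\Omega[F_i]$ is Schur positive.
\end{corollary}

\begin{proof}
Given a Turing machine, let $\phi(x)=-1$ if it halts within $|x|$ steps, and $\phi(x)=0$ otherwise. The corresponding series is Schur positive exactly when the machine never halts.
\end{proof}

\section{Application to Restriction Coefficients}
\noindent
Undecidability persists for a single alphabet, where we can replace Turing machines by Diophantine equations. We use the Davis--Putnam--Robinson--Matiyasevich theorem in two forms \cite{mat}. No algorithm decides whether an integer polynomial has an integer zero. Also, there is a fixed integer polynomial $Q_0(k,u_1,\ldots,u_m)$ such that no algorithm decides for which $k\in\mathbb{N}$ it has a zero $u\in\mathbb{N}^m$. In $d$ variables we write $\rho=(d-1,\ldots,1,0)$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$.

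\begin{lemma}\label{polynomial}
Let $R\in\mathbb{Z}[x_1,\ldots,x_d]$ be antisymmetric, of degree less than $D$ in each variable. One can compute an integral symmetric function $f$ such that the coefficient of $s_\lambda$ in $f\,\Omega[DX]$ equals $R(\lambda+\rho)$ if $l(\lambda)\leq d$, and is nonnegative otherwise.
\end{lemma}

\begin{proof}
The series $\prod_i(1-z_i)^D\sum_{x\in\mathbb{N}^d}R(x)z^x$ is an antisymmetric integer polynomial. So it equals $\Delta(z)g(z_1,\ldots,z_d)$ for some integral symmetric function $g$. By the bialternant formula, $g\,\Omega[DX]$ has the required coefficients for $l(\lambda)\leq d$.

Write $g=g^+-g^-$ with $g^\pm$ Schur positive. If $v$ is Schur positive, the Pieri rule shows that $e_{d+1}e_{d+1}^\perp v$ is Schur positive, involves only shapes with more than $d$ rows, and contains each such shape at least as often as $v$ does. Apply this to $v=g^-\Omega[DX]$. Since $e_j^\perp\Omega[DX]=\binom Dj\Omega[DX]$, we may take
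\[
f=g+e_{d+1}\sum_{j=0}^{d+1}\binom Dj\,e_{d+1-j}^\perp\,g^-.\qedhere
\]
\end{proof}

\begin{theorem}\label{containment}
No algorithm decides, for admissible $F$ and $G$ in one alphabet, whether $\Sym(F)$ is isomorphic to a subfunctor of $\Sym(G)$. No algorithm decides whether $\Sym(F(\mathbb{C}^n))$ embeds in $\Sym(G(\mathbb{C}^n))$ for all $n$ as an $S_n$-module graded by polynomial degree.
\end{theorem}

\begin{proof}
The first condition says that $\Omega[G]-\Omega[F]$ is Schur positive, and this implies the second. The converse follows from Littlewood's theorem that $a^\lambda_{(n-|\mu|,\mu)}=\delta(\lambda,\mu)$ when $|\lambda|=|\mu|$ and $n$ is large \cite{lw}. So we treat the first condition.

Given an integer polynomial $Q(t_1,\ldots,t_k)$, put $d=3k$ and $t_i(x)=x_{3i-2}+x_{3i-1}-x_{3i}$. Every integer vector equals $t(x)$ for some $x\in\mathbb{N}^d$ with distinct entries. Hence
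\[
R(x)=\Delta(x)\Bigl(\prod_{w\in S_d}Q\bigl(t(wx)\bigr)^2-1\Bigr)
\]
is nonnegative at all $\lambda+\rho$ if and only if $Q$ has no integer zero. Take $f$ and $D$ from Lemma \ref{polynomial}, write $f=f^+-f^-$ with $f^\pm$ Schur positive, and set
\[
A^\pm=e_{d+1}f^\pm,\qquad K=h_2[A^-]+h_3[A^-],\qquad F=DX+A^-,\qquad G=DX+A^++K .
\]
Then $\Omega[G]-\Omega[F]=(e_{d+1}f+E)\,\Omega[DX]$, where
\[
E=\bigl((\Omega[A^+]-1)\,\Omega[K]-A^+\bigr)+\bigl(\Omega[K]+A^--\Omega[A^-]\bigr).
\]
The first summand is visibly Schur positive. So is the second, because $\Sym(K)$ maps onto $\bigoplus_{j\neq1}\Sym^j(A^-)$. Thus, if $Q$ has no integer zero, $\Omega[G]-\Omega[F]$ is Schur positive.

In $d+1$ variables, $h_j[A^\pm]=e_{d+1}^jh_j[f^\pm]$, so $E$ is divisible by $e_{d+1}^2$. For $l(\lambda)\leq d$, the coefficient of $s_{\lambda+(1^{d+1})}$ in $\Omega[G]-\Omega[F]$ is therefore exactly $R(\lambda+\rho)$. If $Q$ has an integer zero, one of these coefficients is negative.
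\end{proof}

\noindent
The same lemma shows that a Schur positive alternating sum of characters of free modules need not lift to a resolution.

\begin{proposition}\label{noresolution}
There is a symmetric function $f$ such that $f\,\Omega[6X]$ is Schur positive, but is not the character of a finitely generated $GL(V)$-equivariant module over $A=\Sym(V^{\oplus6})$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{polynomial} to $R=(x_1-x_2)(x_1-2x_2)^2(x_2-2x_1)^2$. The series is Schur positive, and the coefficient of $s_{(a+b,b)}$ vanishes exactly when $b=a+1$. Suppose that a module $M$ has this character, and take $V=\mathbb{C}^2$. The highest weight vectors of $A$ form a ring generated in bidegrees $(a,b)=(1,0)$ and $(0,1)$. Those of $M$ form a finitely generated module over this ring, say with generators in bidegrees $a,b\leq k$. Its component in bidegree $(k+1,k+1)$ is then generated by the component in bidegree $(k,k+1)$. The latter is zero and the former is not, which is a contradiction.
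\end{proof}

\noindent
We finish with the restriction coefficients themselves. Here all partitions $\lambda$ and $\delta^i$ have at most $n$ parts, and they are added part by part.

\begin{theorem}\label{restriction}
There is an $n_0$ with the following property. Fix any $n\geq n_0$ and any $\mu\vdash n$. Then no algorithm decides, given a finite list of integers $c_i$ and partitions $\delta^i$, whether
\[
\sum_ic_i\,a^{\lambda+\delta^i}_\mu\geq0\qquad\text{for all }\lambda .
\]
\end{theorem}

\begin{proof}
Take $n_0=m+2\deg Q_0$. Put $x=\lambda+\rho$, $u_j=\lambda_j-\lambda_{j+1}$ and $\omega_j=(1^j)$. Let $\mathcal H$ be the rational span of the partial derivatives of all orders of $\Delta(x)$, including $\Delta$ itself. This is a finite dimensional space of polynomials in $u_1,\ldots,u_{n-1}$, stable under translations.

First, every element of $\mathcal H$ is a computable rational combination of the functions $\lambda\mapsto a^{\lambda+\delta}_\mu$. To see this, apply the bialternant formula, differentiating columns at repeated eigenvalues. It expresses the trace of $\sigma\in S_n$ on $\mathbb{S}^\lambda(\mathbb{C}^n)$ as a sum of terms $P(x)\zeta^x$, where $\zeta$ is an ordering of the eigenvalues of $\sigma$ and $\deg P<n^2$. Only the identity has all its eigenvalues equal to $1$. By orthogonality of characters and the Weyl dimension formula,
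\[
a^\lambda_\mu=c\,\Delta(x)+\sum_{\zeta\neq(1,\ldots,1)}P_\zeta(x)\zeta^x,\qquad c\in\mathbb{Q}_{>0}.
\]
Let $T_j$ be translation by $\omega_j$. For each $\zeta$ in the sum, some $\zeta^{\omega_j}$ is an $n!$-th root of unity other than $1$. So the operator $\prod_{j=1}^n(1+T_j+\cdots+T_j^{n!-1})^{n^2}$ kills the sum. On $\mathcal H$ the $T_j$ are commuting unipotent operators. There the operator is invertible, and both its inverse and the derivatives $\log T_j$ are rational polynomials in the $T_j$. The first claim follows.

Second, let $\mathcal H'$ be the image of $\mathcal H$ on setting $u_{m+1}=\cdots=u_{n-1}=0$. We claim that $\mathcal H'$ contains every rational polynomial in $u_1,\ldots,u_m$ of degree at most $n-m$. Suppose that a constant coefficient operator $p$ in $\partial/\partial u_1,\ldots,\partial/\partial u_m$ satisfies $(pg)(0)=0$ for all $g\in\mathcal H'$. Then all derivatives of $p\Delta$ vanish at $u=0$, so $p\Delta=0$. As $\Delta$ is homogeneous in $x$, each homogeneous part of $p$ kills $\Delta$. Now $\partial/\partial u_j=\partial_{x_1}+\cdots+\partial_{x_j}$. The polynomials $\partial_x^{\beta}\Delta$ with $\beta_i\leq n-i$ are linearly independent, since their lexicographically leading monomials $x^{\rho-\beta}$ are distinct. Hence $p$ has no terms of degree at most $n-m$, and the second claim follows by duality.

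Third, consider
\[
\Pi(x)=\sum_{m<j<n}\Delta(x-\omega_j)\in\mathcal H .
\]
At $x=\lambda+\rho$, the $j$-th term vanishes if $u_j=0$, and is at least $2^{-n^2}\Delta(x)$ otherwise. Every $g\in\mathcal H$ is a linear combination of products of some of the factors of $\Delta$, each of which is at least $1$. So $|g|\leq C\Delta$ at all such $x$, for a computable integer $C$.

Given $k$, use the second claim to find $g\in\mathcal H$ with image $Q_0(k,u_1,\ldots,u_m)^2-1$ in $\mathcal H'$. The function $g+2^{n^2}C\,\Pi$ is nonnegative whenever $u_j>0$ for some $m<j<n$, and otherwise equals $Q_0(k,u)^2-1$. Thus it is nonnegative for all $\lambda$ if and only if $Q_0(k,u)$ has no zero in $\mathbb{N}^m$. By the first claim, a positive multiple of this function has the form $\sum_ic_i\,a_\mu^{\lambda+\delta^i}$, with computable integers $c_i$ and partitions $\delta^i$.
\end{proof}

\end{document}
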